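\documentclass[fleqn,a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ev}{\mathbf{e}_v}
\newcommand{\out}{\mathit{out}}
\newcommand{\mysec}[1]{\medskip\noindent\textbf{#1}}

\title{Local graph centrality estimation by Horner's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bressan, Peserico and Pretto proved that the PageRank or heat kernel score of any node of a directed graph can be $(1\pm\epsilon)$-approximated with sublinearly many queries and operations.
We give a short, self-contained proof of their theorem.
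We evaluate the power series of the score by Horner's rule, read a prescribed number of arcs in each multiplication, and run the same number of random walks to make up for the other arcs.
The analysis consists of a telescoping sum, two elementary inequalities and one tail bound, and it is the same for both centralities.
On a graph with $n$ nodes, $m$ arcs and maximum outdegree $\Delta$ it gives $O(n^{1/2}\min(\Delta^{1/2},m^{1/4}))$ queries, which is known to be optimal for PageRank, and a running time larger by a factor $O(\log n)$.
\end{abstract}

\section{Introduction}
The centrality of a node depends on the whole graph, yet in a large network one would like to estimate it after seeing only a small part.
We consider this task for PageRank~\cite{BP98} and heat kernel~\cite{Chung07}.
One is given query access to a directed graph $G$, a node $v$, and $\epsilon,\delta\in(0,1)$.
With probability $1-\delta$, one must return the score $P(v)$ up to a factor $1\pm\epsilon$.

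Bressan, Peserico and Pretto~\cite{BPP18} were the first to do this at sublinear cost for every graph and every target.
Their proof balances a family of subgraph estimators, sets aside the nodes of large score, and then reworks each step for heat kernel.
The simplest later proof that we know of, by Wang, Wei, Wen and Yang~\cite{WWWY24}, covers PageRank only.
It pushes probability backwards from $v$ until all residues fall below a threshold.
The cost of the pushes is bounded by amortization, and the right threshold, which depends on the unknown $P(v)$, has to be searched for.

In this paper we fix the amount of work in advance, so that there is no threshold to find and no cost to amortize.
A counting argument then shows that each arc left unread matters little \emph{relative to $P(v)$}, whatever $P(v)$ is.

\mysec{Our Results.}
Let $G$ have $n$ nodes, $m$ arcs, maximum outdegree $\Delta$ and average outdegree $d=m/n$.
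Let $h\ge1$ be any number such that
\begin{equation}\label{eq:h}
\text{at most $h$ nodes have outdegree larger than $h$.}
\end{equation}
Both $h=\Delta$ and $h=m^{1/2}$ qualify.
The least integer that does is the $h$-index of the outdegree sequence (cf.~\cite{ES12}).
For both PageRank and heat kernel we show:

\begin{theorem}\label{thm:main}
A $(1\pm\epsilon)$-approximation of $P(v)$ can be computed with probability $1-\delta$ using $Q=O\big(\epsilon^{-1}\sqrt{nh\ln(2/\delta)}\big)$ queries and $O(Q\log n)$ elementary operations.
These bounds hold in every execution, and the algorithm need not know $h$, $m$ or $\Delta$.
\end{theorem}

\noindent
This contains the main result of~\cite{BPP18}, which is stated with $\mathrm{poly}(\epsilon^{-1})$ and $\mathrm{polylog}(\delta^{-1})$ factors suppressed:

\begin{theorem}[{\cite[Theorems 1 and 2]{BPP18}}]\label{thm:bpp}
The problem above has query complexity
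$\tilde O\big(\min(m^{2/3}\Delta^{1/3}d^{-2/3},\,m^{4/5}d^{-3/5})\big)$
and computational complexity
$\tilde O\big(\min(m^{3/4}\Delta^{1/4}d^{-3/4},\,m^{6/7}d^{-5/7})\big)$.
\end{theorem}

\noindent
Indeed, $h=\min(\Delta,m^{1/2})$ gives $\sqrt{nh}=n\min\big((\Delta/n)^{1/2},(d/n)^{1/4}\big)$.
The bounds of Theorem~\ref{thm:bpp} are this same expression with the exponents $(\frac12,\frac14)$ lowered to $(\frac13,\frac15)$ and to $(\frac14,\frac17)$, and $d\le\Delta\le n$.

Our main contribution is the proof: with this choice of $h$, the exponents of Theorem~\ref{thm:main} were known for queries~\cite{BPP23}, and for running time in the case of PageRank~\cite{WWWY24}.
For heat kernel the running time appears to be new.
As a by-product, we also remove the $\log^{1/3}n$ factor from the remaining upper bound of~\cite{BPP18}, which then meets the $\Omega(n^{2/3})$ lower bound given there:

\begin{theorem}\label{thm:bk}
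In the access model of Brautbar and Kearns~\cite{BK10}, $O\big((n/\epsilon)^{2/3}\ln(2/\delta)\big)$ queries suffice.
\end{theorem}

\noindent
The lower bounds of~\cite{BPP18} are separate results, and we do not revisit them.

\mysec{Organization of the paper.}
After fixing notation, we discuss earlier proofs in Section~\ref{sec:rel}.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main} in full.
The appendix contains pseudocode (\ref{apx:code}), the statement of Bernstein's inequality (\ref{apx:prob}), the extension to dangling nodes (\ref{apx:dangling}), and the proof of Theorem~\ref{thm:bk} (\ref{apx:bk}).

\subsection{Preliminaries and notation}
Our setting is that of~\cite{BPP18}.
The graph has no parallel arcs, $n$ is known, and every node $u$ has outdegree $\out(u)\ge1$; the last assumption is removed in Appendix~\ref{apx:dangling}.
A query returns the indegree, the outdegree, the $i$-th parent or the $i$-th child of a given node, or else a uniformly random node (\textsc{jump}).
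The model of~\cite{BK10} offers \textsc{jump} and a query \textsc{neigh}$(u)$ that lists all parents and children of $u$.
Arithmetic operations and random draws have unit cost.

Let $\bA$ be the transition matrix of the random walk: its entry $(z,u)$ is $1/\out(z)$ if $(z,u)$ is an arc, and $0$ otherwise.
Let $\ff$ be the row vector $(\frac1n,\dots,\frac1n)$, and $\ev$ the column vector indicating $v$.
For a column vector $\bx\ge0$ we write $\|\bx\|=n\,\ff\bx$ for the sum of its entries.
Both scores have the form
\begin{equation}\label{eq:score}
P(v)=\sum_{j\ge0}\eta\,a_j\,\ff\bA^j\ev,\qquad \eta=\Big(\sum_{j\ge0}a_j\Big)^{-1},
\end{equation}
where $a_j=\alpha^j$ with $0<\alpha<1$ for PageRank, and $a_j=\alpha^j/j!$ with $\alpha>0$ for heat kernel.
As usual $\alpha$ is a constant.
All we use about the positive numbers $a_j$ is:
\begin{equation}\label{eq:a}
a_0=1,\qquad a_{i+j}\le a_i\,a_j,\qquad a_j=O(\lambda^j)\ \text{ for some constant }\lambda<1.
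\end{equation}
Choose $L=O(\ln(2n/\epsilon))$ with $\sum_{j>L}a_j\le\frac{\epsilon}{2n}$, and let $P_L(v)$ be the sum of the terms $j\le L$ of~\eqref{eq:score}.
The term $j=0$ is $\eta/n$, and $\ff\bA^j\ev\le1$ for all $j$, so
\begin{equation}\label{eq:trunc}
(1-\epsilon/2)\,P(v)\le P_L(v)\le P(v).
\end{equation}

\section{Related work}\label{sec:rel}
Local estimation of PageRank goes back to Chen, Gan and Suel~\cite{CGS04}.
One line of work samples random walks~\cite{FRCS05,ALNO07}, and another explores backwards from the target by push operations~\cite{ABC08}.
Lofgren et al.~\cite{LBGS14,LBG16} combined the two, using walks to estimate what the exploration leaves over, and our algorithm follows this bidirectional scheme.
Banerjee and Lofgren~\cite{BL15} extended the scheme to multi-step transition probabilities and heat kernel by keeping one residue vector for each walk length.
Our Lemma~\ref{lem:mean} is a form of their invariant.
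On directed graphs, these bidirectional papers bound the cost on average over the target.

Worst-case sublinear bounds begin with~\cite{BPP18}.
The journal version~\cite{BPP23} improves them to $\tilde O(n^{1/2}\min(\Delta^{1/2},m^{1/4}))$ queries and $\tilde O(n^{2/3}\min(\Delta^{1/3},m^{1/6}))$ operations.
For PageRank, Wang et al.~\cite{WWWY24} showed that the algorithm of~\cite{LBG16}, suitably tuned, takes expected time $O(n^{1/2}\min(\Delta^{1/2},m^{1/4}))$ with no logarithmic factor, and that this is optimal.
Subsequent papers treat bounded indegree~\cite{TWWY26} and instance optimality~\cite{TW25}.

The work closest to ours is~\cite{WWWY24}.
Their cost bound, the indegree inequalities of~\cite{BPP18} and our Lemma~\ref{lem:deg} share one idea: many arcs leading towards $v$ force $P(v)$ to be large.
In~\cite{WWWY24} it is applied to the whole history of a push process, where a node may be pushed many times, and the result is then used to tune the threshold by doubling.
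We apply it to a single matrix-vector product, and there is nothing left to tune.
Moreover, the push invariant of~\cite{ABC08} relies on the walk length being memoryless, whereas Horner's rule applies to any power series.
This is why heat kernel needs no separate argument here.

Finally, Gleich and Kloster~\cite{GK15} already ran Horner's rule on a fixed number of largest entries, as a deterministic method for approximating columns of the matrix exponential.
We put the budget on arcs rather than entries, and we correct the error by sampling.

\section{The proof}\label{sec:proof}
We first prove Theorem~\ref{thm:main} assuming that $h$ is given; Section~\ref{sub:remarks} drops the assumption.
There are four steps.

\noindent\textit{1. Horner's rule on a budget.}
We evaluate $P_L(v)$ with $L$ multiplications by $\bA$, using in round $j$ only the $k_j$ most valuable arcs.

\noindent\textit{2. Random walk sampling.}
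We recover the loss of round $j$, in expectation, with $k_j$ walks.

\noindent\textit{3. An outdegree inequality.}
The arcs used in a round have total value $O(nhP(v))$, so every other arc has value $O(nhP(v)/k_j)$.

\noindent\textit{4. Concentration and complexity.}
A single walk thus moves the estimate by $O(nhP(v)/k_j^2)$, and budgets of order $\sqrt{nh}$ are enough.

\subsection{Horner's rule on a budget}\label{sub:horner}
Set
\begin{equation}\label{eq:k}
K=10\,\epsilon^{-2}\ln(2/\delta),\qquad k_j=\Big\lceil\sqrt{Knh\,(a_j+a_{j-1})}\,\Big\rceil\quad(1\le j\le L).
\end{equation}
Start from $\bx_L=\eta a_L\ev$, and go through rounds $j=L,\dots,1$.
In round $j$, the \emph{value} of an arc $(z,u)$ is $\bx_j(u)$.
Let $S_j$ consist of the $k_j$ arcs of largest positive value, or of all arcs of positive value if there are fewer; ties are broken deterministically.
Let $\bA_j$ be $\bA$ with all entries outside $S_j$ set to zero, and put
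\begin{equation}\label{eq:horner}
\bx_{j-1}=\eta a_{j-1}\ev+\bA_j\bx_j .
\end{equation}
With $\bA$ in place of $\bA_j$ this would be Horner's rule, and $\ff\bx_0$ would equal $P_L(v)$.

\begin{lemma}\label{lem:mass}
For any choice of the sets $S_1,\dots,S_L$, we have $\|\bx_j\|\le a_j\,nP(v)$ for $0\le j\le L$.
\end{lemma}
\begin{proof}
Unroll~\eqref{eq:horner}, bound each truncated matrix by $\bA$, and use~\eqref{eq:a}. Entrywise,
\[
0\le\bx_j\le\sum_{i\ge0}\eta\,a_{i+j}\,\bA^i\ev\le a_j\sum_{i\ge0}\eta\,a_i\,\bA^i\ev .
\]
Now multiply on the left by $n\ff$.
\end{proof}

\subsection{Random walk sampling}\label{sub:walks}
In round $j$ we also run $k_j$ independent random walks of $j$ steps, each from a uniformly random node.
A walk whose last arc is $(z,u)$ earns the \emph{reward} $\bx_j(u)/k_j$ if $(z,u)\notin S_j$, and $0$ otherwise.
The algorithm returns
\[
p(v)=\ff\bx_0+Z,\qquad\text{where $Z$ is the sum of all rewards of all rounds.}
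\]

\begin{lemma}\label{lem:mean}
For any fixed sets $S_1,\dots,S_L$ and any $k_1,\dots,k_L\ge1$, we have $\E[p(v)]=P_L(v)$.
\end{lemma}
\begin{proof}
A walk of $j$ steps ends with the arc $(z,u)$ with probability $(\ff\bA^{j-1})(z)/\out(z)$.
So the expected total reward of round $j$ is $\ff\bA^{j-1}(\bA-\bA_j)\bx_j$, which by~\eqref{eq:horner} equals
\[
\ff\bA^j\bx_j-\ff\bA^{j-1}\bx_{j-1}+\eta a_{j-1}\ff\bA^{j-1}\ev .
\]
The sum over $j=1,\dots,L$ telescopes, and since $\bx_L=\eta a_L\ev$ it equals $P_L(v)-\ff\bx_0$.
\end{proof}

\subsection{An outdegree inequality}
The next lemma is the only place where~\eqref{eq:h} is used.

\begin{lemma}\label{lem:deg}
For any choice of $S_j$, the total value of its arcs is at most $h\,(\|\bx_j\|+\|\bx_{j-1}\|)$.
\end{lemma}
\begin{proof}
The arcs leaving any one node have distinct heads, so their total value is at most $\|\bx_j\|$.
Hence the arcs leaving nodes of outdegree larger than $h$ have total value at most $h\|\bx_j\|$.
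Every other arc $(z,u)\in S_j$ adds $\bx_j(u)/\out(z)\ge\bx_j(u)/h$ to $\|\bx_{j-1}\|$ in~\eqref{eq:horner}.
These arcs therefore have total value at most $h\|\bx_{j-1}\|$.
\end{proof}

\subsection{Concentration and complexity}\label{sub:conc}
If an arc $(z,u)\notin S_j$ has positive value, then $S_j$ contains $k_j$ arcs of at least that value.
By Lemma~\ref{lem:deg}, Lemma~\ref{lem:mass} and~\eqref{eq:k}, the corresponding reward is
\begin{equation}\label{eq:reward}
\frac{\bx_j(u)}{k_j}\;\le\;\frac{h\,(\|\bx_j\|+\|\bx_{j-1}\|)}{k_j^2}\;\le\;\frac{nh\,(a_j+a_{j-1})}{k_j^2}\,P(v)\;\le\;\frac{P(v)}{K}.
\end{equation}
The vectors $\bx_j$ and the sets $S_j$ do not depend on the walks.
So $Z$ is a sum of independent variables in $[0,P(v)/K]$, and $\E[Z]\le P(v)$ by Lemma~\ref{lem:mean}.
Bernstein's inequality (Appendix~\ref{apx:prob}) gives
\[
\Pr\big[\,|p(v)-P_L(v)|>\tfrac{\epsilon}{2}P(v)\,\big]\le2e^{-K\epsilon^2/10}=\delta .
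\]
Together with~\eqref{eq:trunc}, this is the required accuracy.

It remains to add up the budgets.
The vector $\bx_j$ has at most $k_{j+1}+1$ nonzero entries, where $k_{L+1}=0$.
To find $S_j$, sort these entries in decreasing order and read the parents of the corresponding nodes, with their outdegrees.
Stop after $k_j$ arcs, in the middle of a parent list if need be.
This takes $O(k_j+k_{j+1})$ queries, and the walks of the round take $O(jk_j)$.
The total is of order
\[
\sum_{j=1}^L j\,k_j\;\le\;L^2+\sqrt{Knh}\,\sum_{j\ge1}j\sqrt{a_j+a_{j-1}}\;=\;O\big(\sqrt{Knh}\big),
\]
because the series converges by~\eqref{eq:a} and $L^2=O(\sqrt{n/\epsilon})$.
Sorting, and keeping $\bx_j$ and $S_j$ in balanced search trees, multiply this by $O(\log n)$ in the count of operations.
This proves Theorem~\ref{thm:main} when $h$ is given, and with it Theorem~\ref{thm:bpp}.\qed

\subsection{Remarks}\label{sub:remarks}
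\noindent\textbf{Obliviousness to $h,m,\Delta$.}
Each round can find its own budget, by reading arcs until it has read as many as it would need walks; a similar balancing is used in~\cite{LBGS14}.
Let $M_j=Kn(a_j+a_{j-1})$.
Starting from $S_j=\emptyset$, insert the arcs of positive value in nonincreasing order of value, keeping $\bx_{j-1}$ and $\sigma=\|\bx_j\|+\|\bx_{j-1}\|$ up to date.
Stop when no such arc is left, or when the next one has value at most $|S_j|\,\sigma/M_j$.
Then set $k_j=\max(1,|S_j|)$.

Every reward is now at most $\sigma/M_j\le P(v)/K$ by Lemma~\ref{lem:mass}, which replaces~\eqref{eq:reward}.
When an arc of value $\theta$ is about to be inserted into a set of $t$ arcs, the stopping rule and Lemma~\ref{lem:deg} give $t^2\sigma/M_j\le t\theta\le h\sigma$.
Hence $k_j\le1+\sqrt{hM_j}$ for every $h$ satisfying~\eqref{eq:h}, and the cost bound is unchanged.
This completes the proof of Theorem~\ref{thm:main}.

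\mysec{Portability.}
The proof applies to every score~\eqref{eq:score} whose coefficients satisfy~\eqref{eq:a}.
One may also take for $h$ the maximum indegree, as in~\cite{WWWY24}, since all arcs together then have value at most $h\|\bx_j\|$.

\begin{thebibliography}{99}\small
\bibitem{ABC08} R.~Andersen, C.~Borgs, J.~Chayes, J.~Hopcroft, V.~Mirrokni, S.-H.~Teng. Local computation of PageRank contributions. \emph{Internet Math.} 5, 2008.
\bibitem{ALNO07} K.~Avrachenkov, N.~Litvak, D.~Nemirovsky, N.~Osipova. Monte Carlo methods in PageRank computation: when one iteration is sufficient. \emph{SIAM J. Numer. Anal.} 45(2), 2007.
\bibitem{BL15} S.~Banerjee, P.~Lofgren. Fast bidirectional probability estimation in Markov models. \emph{NIPS}, 2015. arXiv:1507.05998.
\bibitem{BLM13} S.~Boucheron, G.~Lugosi, P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BK10} M.~Brautbar, M.~Kearns. Local algorithms for finding interesting individuals in large networks. \emph{Innovations in Computer Science}, 2010.
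\bibitem{BPP18} M.~Bressan, E.~Peserico, L.~Pretto. Sublinear algorithms for local graph centrality estimation. \emph{FOCS}, 2018. arXiv:1404.1864.
\bibitem{BPP23} M.~Bressan, E.~Peserico, L.~Pretto. Sublinear algorithms for local graph-centrality estimation. \emph{SIAM J. Comput.} 52(4), 2023.
\bibitem{BP98} S.~Brin, L.~Page. The anatomy of a large-scale hypertextual Web search engine. \emph{WWW}, 1998.
\bibitem{CGS04} Y.-Y.~Chen, Q.~Gan, T.~Suel. Local methods for estimating PageRank values. \emph{CIKM}, 2004.
\bibitem{Chung07} F.~Chung. The heat kernel as the pagerank of a graph. \emph{PNAS} 104(50), 2007.
\bibitem{ES12} D.~Eppstein, E.~S.~Spiro. The $h$-index of a graph and its application to dynamic subgraph statistics. \emph{J. Graph Algorithms Appl.} 16(2), 2012.
\bibitem{FRCS05} D.~Fogaras, B.~R\'acz, K.~Csalog\'any, T.~Sarl\'os. Towards scaling fully personalized PageRank: algorithms, lower bounds, and experiments. \emph{Internet Math.} 2(3), 2005.
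\bibitem{GK15} D.~F.~Gleich, K.~Kloster. Sublinear column-wise actions of the matrix exponential on social networks. \emph{Internet Math.} 11, 2015.
\bibitem{LBG16} P.~Lofgren, S.~Banerjee, A.~Goel. Personalized PageRank estimation and search: a bidirectional approach. \emph{WSDM}, 2016. arXiv:1507.05999.
\bibitem{LBGS14} P.~Lofgren, S.~Banerjee, A.~Goel, C.~Seshadhri. FAST-PPR: scaling personalized PageRank estimation for large graphs. \emph{KDD}, 2014.
\bibitem{TW25} M.~Thorup, H.~Wang. Instance-optimality of bidirectional PageRank estimation. arXiv:2512.16087.
\bibitem{TWWY26} M.~Thorup, H.~Wang, Z.~Wei, M.~Yang. PageRank centrality in directed graphs with bounded in-degree. \emph{SODA}, 2026. arXiv:2508.01257.
\bibitem{WWWY24} H.~Wang, Z.~Wei, J.-R.~Wen, M.~Yang. Revisiting local computation of PageRank: simple and optimal. \emph{STOC}, 2024. arXiv:2403.12648.
\end{thebibliography}

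\appendix
\section{TECHNICAL DETAILS}

\subsection{Pseudocode}\label{apx:code}
This is the whole algorithm for a given $h$, with $L$ as in~\eqref{eq:trunc} and $k_j$ as in~\eqref{eq:k}.
\begin{algorithmic}[1]
\State $p\gets0$, \ $\bx_L\gets\eta a_L\ev$
\For{$j=L,\dots,1$}
  \State $S_j\gets$ the (at most) $k_j$ arcs $(z,u)$ with largest positive $\bx_j(u)$
  \State $\bx_{j-1}\gets\eta a_{j-1}\ev+\bA_j\bx_j$
  \For{$i=1,\dots,k_j$}
    \State $(z,u)\gets$ last arc of a $j$-step random walk started at \textsc{jump}()
    \State \textbf{if} $(z,u)\notin S_j$ \textbf{then} $p\gets p+\bx_j(u)/k_j$
  \EndFor
\EndFor
\State \Return $p+\|\bx_0\|/n$
\end{algorithmic}

\subsection{Probability bounds}\label{apx:prob}
Let $Z$ be a sum of independent random variables with values in $[0,b]$.
Bernstein's inequality~\cite[Chapter~2]{BLM13} states that, for $t>0$,
\[
\Pr\big[\,|Z-\E[Z]|>t\,\big]\le2\exp\Big(-\frac{t^2}{2\Var[Z]+2bt/3}\Big).
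\]
Each summand $Y$ has $\E[Y^2]\le b\,\E[Y]$, so $\Var[Z]\le b\,\E[Z]$.
In Section~\ref{sub:conc} we have $b=P(v)/K$, $\E[Z]\le P(v)$ and $t=\epsilon P(v)/2$.
The fraction is then at least $K\epsilon^2/(8+4\epsilon/3)\ge K\epsilon^2/10$.

\subsection{Dangling nodes}\label{apx:dangling}
Following~\cite{BPP18}, a walk at a node of outdegree $0$ moves to a uniformly random node.
The row of such a node is $\ff$ in $\bA$, and zero in $\bA_j$.
In round $j$ we choose $S_j$ as before, but run $\ell_j=\max(k_j,\lceil Ka_j\rceil)$ walks and divide rewards by $\ell_j$ instead of $k_j$.
A walk whose last step leaves a dangling node earns $\ff\bx_j/\ell_j$.

The expected total reward of the round is still $\ff\bA^{j-1}(\bA-\bA_j)\bx_j$, so Lemmas~\ref{lem:mass}--\ref{lem:deg} keep their proofs.
The old rewards have not grown, and the new ones are at most $a_jP(v)/\ell_j\le P(v)/K$ by Lemma~\ref{lem:mass}.
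Thus Theorem~\ref{thm:main} holds with $O(K)$ added to $Q$, and Theorem~\ref{thm:bpp} holds as stated.

\subsection{Proof of Theorem~\ref{thm:bk}}\label{apx:bk}
One \textsc{neigh} query reveals all arcs entering a node, but not the outdegrees of their tails.
As in~\cite{BPP18}, we guess these outdegrees from a random sample of nodes.
The guesses serve only to choose the sets $S_j$.

Let $k=c\,(n/\epsilon)^{2/3}$ for a large constant $c$, and replace~\eqref{eq:k} by $k_j=\lceil k\,a_j^{1/4}\rceil$.
If some $k_j$ exceeds $n/2$, then $n=O(k)$, and we query $v$ and all its ancestors and compute $P_L(v)$ exactly.
Otherwise we query $v$ and run rounds $j=L,\dots,1$.
At the start of round $j$ we will know the vector $\by_j$ defined by $\by_j(z)=\out(z)\,\bx_j(z)$; this is clearly so for $j=L$.
\begin{enumerate}
\item Call \textsc{jump} until it has produced a set $R_j$ of $k_j$ distinct nodes, and query them.
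This reveals the number $N(z)$ of children that each node $z$ has in $R_j$.
Put $\hat\bx_j(z)=2\by_j(z)/(1+N(z))$.
\item Query the $k_j$ nodes with largest positive $\hat\bx_j$, or all such nodes if there are fewer.
Let $S_j$ be the set of all arcs entering them.
We now know $\bx_j$ on these nodes, and hence $\by_{j-1}$ by~\eqref{eq:horner}.
\item Run $k_j$ walks as in Section~\ref{sub:walks}, querying the last node $u$ of each to learn $\bx_j(u)$.
\end{enumerate}
Since $1+N(z)\le2\,\out(z)$, we have $\bx_j\le\hat\bx_j$.
By step~2, each reward of round $j$ is therefore at most $b_j=\|\hat\bx_j\|/k_j^2$.
For a node $z$ of outdegree $D$, Vandermonde's identity gives
\[
\E\Big[\frac1{1+N(z)}\Big]
=\frac{\sum_{i\ge0}\binom{D+1}{i+1}\binom{n-D}{k_j-i}}{(D+1)\binom{n}{k_j}}
\le\frac{\binom{n+1}{k_j+1}}{(D+1)\binom{n}{k_j}}
\le\frac{n}{k_jD}.
\]
As $R_j$ is independent of $\bx_j$, Lemma~\ref{lem:mass} yields $\E[b_j]\le2n^2a_jP(v)/k_j^3$.

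Condition on $R_1,\dots,R_L$, which fixes all the sets $S_j$.
Then $p(v)$ has mean $P_L(v)$ by Lemma~\ref{lem:mean}.
Its variance is at most $P(v)\sum_jb_j$, because the rewards are independent and their expected sum is at most $P(v)$.
Removing the conditioning,
\[
\E\big[(p(v)-P_L(v))^2\big]\le\frac{2n^2P(v)^2}{k^3}\sum_{j\ge1}a_j^{1/4}\le\frac{\epsilon^2P(v)^2}{32}
\]
for $c$ large enough.
By Chebyshev's inequality and~\eqref{eq:trunc}, $p(v)$ is a $(1\pm\epsilon)$-approximation with probability at least $7/8$.

Each new element of $R_j$ takes at most two jumps on average, so the expected number of queries is $O(\sum_jjk_j)=O(k)$.
We abort a run, returning $0$, if it exceeds eight times this bound.
By Markov's inequality a run still succeeds with probability at least $3/4$.
The median of $O(\ln(2/\delta))$ independent runs then succeeds with probability $1-\delta$.\qed

\end{document}
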